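# Maximum common subgraphs under structural parameters: short proofs without integer programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanaka, Okada, Otachi and Volk proved that Maximum Common Subgraph and Maximum Common Induced Subgraph are fixed-parameter tractable by max-leaf number and by neighborhood diversity, and that the induced problem is also fixed-parameter tractable by twin cover number. We give short, self-contained proofs of all five statements. Each algorithm enumerates a bounded number of patterns and solves one bipartite matching problem or one linear system per pattern. For max-leaf number $k$, one argument handles both problems in time $2^{O(k\log k)}n^{O(1)}$. Under the Exponential Time Hypothesis, this is optimal for the non-induced problem.

## 1. Introduction

The input is two nonempty simple graphs $G_1,G_2$ with $n$ vertices in total. *Maximum Common Subgraph* (MCS) asks for a graph with the most edges that is isomorphic to a subgraph of both. *Maximum Common Induced Subgraph* (MCIS) asks for a graph with the most vertices that is isomorphic to an induced subgraph of both.

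We write $N[\cdot]$ for closed neighborhoods. Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and *true twins* if $N[u]=N[v]$. We use three parameters.

- The *max-leaf number* $\mathrm{ml}(G)$ is the maximum number of leaves in a spanning tree, summed over the components of $G$. A one-vertex tree has one leaf.
- The *twin cover number* $\mathrm{tc}(G)$ is the least size of a *twin cover*, a vertex set meeting every edge whose ends are not twins.
- The *neighborhood diversity* $\mathrm{nd}(G)$ is the number of twin classes.

The main result of [5] is the following.

**Theorem 1** (Hanaka, Okada, Otachi and Volk). *There are deterministic fixed-parameter algorithms for*

- *(a) MCS and MCIS parameterized by $k=\mathrm{ml}(G_1)+\mathrm{ml}(G_2)$;*
- *(b) MCIS parameterized by $k=\mathrm{tc}(G_1)+\mathrm{tc}(G_2)$;*
- *(c) MCS and MCIS parameterized by $k=\mathrm{nd}(G_1)+\mathrm{nd}(G_2)$.*

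### Previous proofs

Earlier algorithms were known for vertex cover number [1] and vertex integrity [4].

The proof of (a) in [5] starts from a bound of Kleitman–West type [6] and bounds the max-leaf number of an optimal solution. It guesses the smoothed solution and its routes through both graphs. It then applies Lenstra's algorithm [9] to an integer program with seven families of constraints. The induced case requires further modifications.

The proof of (b) guesses a minimum twin cover of the solution and locates its images. It then cleans both graphs and solves a constrained matching problem.

The proof of (c) uses Lenstra's algorithm for MCIS and integer quadratic programming [10] for MCS.

Koana, Kumabe and Otachi [7] have since solved MCIS in randomized time $2^{O(k^2)}n^{O(1)}$ for cluster vertex deletion number, which is at most twin cover number. This is faster than our bound for (b). It relies on Pfaffians and polynomial identity testing, and does not give a deterministic algorithm. We know of no other proofs of Theorem 1.

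### What is new

We prove all of Theorem 1. The only subroutines are maximum-weight bipartite matching and Gaussian elimination, both of which take polynomial time.

| Problem | Parameter | Time, up to $n^{O(1)}$ | Section |
|---|---|---|---|
| MCIS | twin cover | $2^{O(k2^k)}$ | 2 |
| MCIS | neighborhood diversity | $2^{O(k\log k)}$ | 2 |
| MCS and MCIS | max-leaf number | $2^{O(k\log k)}$ | 3 |
| MCS | neighborhood diversity | $2^{O(k^4\log k)}$ | 4 |

Section 2 replaces the guessing, locating and cleaning by one three-way choice per vertex type. This ensures that passing to the solution creates no new true twins, after which a matching suffices. The argument works for a common generalization of twin cover number and neighborhood diversity.

Section 3 shrinks both graphs together with the solution, until all three have $O(k)$ vertices. Restoring the path lengths is then a matching problem. No routes or positions need to be described.

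Section 4 keeps the quadratic formulation of [5], but replaces the general integer quadratic programming theorem by a short direct argument.

## 2. MCIS by twin cover number and neighborhood diversity

A *type partition* of $G$ is a partition of $V(G)$ into sets, called *types*, such that:

- each type induces a disjoint union of cliques, called *blocks*;
- two distinct types are joined by all possible edges or by none.

The least possible number of types is the cluster-modular cardinality of Lafond and Luo [8].

Let $\tau(v)$ be the type of $v$. Write $S\sim T$ if the types $S,T$ are distinct and fully joined. Then

$$
w\in N[u]\iff u,w\text{ lie in the same block, or }\tau(u)\sim\tau(w). \tag{1}
$$

In particular, the vertices of a block are true twins.

**Theorem 2.** *Given type partitions of $G_1$ and $G_2$ with $d$ types in total, MCIS can be solved in time $(3d)^d n^{O(1)}$.*

The twin classes form a type partition, so Theorem 2 gives the induced half of Theorem 1(c).

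For Theorem 1(b), find a minimum twin cover $Z$ of each graph in time $2^kn^{O(1)}$, by branching on uncovered edges whose ends are not twins. Make each vertex of $Z$ a type, and group the other vertices by their neighborhoods in $Z$. Each component of $G_i-Z$ is a clique of true twins. Hence this is a type partition, with at most $|Z|+2^{|Z|}$ types.

To prove Theorem 2, fix one largest block in each type. A *trimming* of $G$ is an induced subgraph obtained by keeping, from each type, **no block, the fixed largest block, or all blocks**.

**Lemma 3.** *For every induced subgraph $H$ of $G$, some trimming $G'$ contains an induced copy of $H$ whose true twins are also true twins in $G'$.*

*Proof.* Let $H=G[A]$, and treat each type $T$ as follows.

- If $A$ misses $T$, keep no block.
- If $A$ meets exactly one block of $T$, move $A\cap T$ into the fixed largest block and keep only that block. By (1), $A$ still induces a copy of $H$.
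- If $A$ meets at least two blocks of $T$, keep all blocks.

Suppose that $u,v\in A$ are not true twins in $G'$, say $w\in N_{G'}[u]\setminus N_{G'}[v]$. It suffices to find $w'\in A$ with the same property.

If the block of $w$ meets $A$, take $w'$ in that intersection. Otherwise $u$ is not in this block, so (1) gives $\tau(u)\sim\tau(w)$ and $\tau(v)\not\sim\tau(w)$. Since the block was kept, $A$ meets at least two blocks of $\tau(w)$. Take $w'\in A$ in one of them that does not contain $v$, and apply (1). ∎

*Proof of Theorem 2.* Let $R$ be a relation between the types of $G_1$ and the types of $G_2$. Call it *consistent* if

$$
S\sim S'\iff T\sim T'\qquad\text{for all }(S,T),(S',T')\in R.
$$

Below, a *class* of a graph is an equivalence class of true twins. Classes are cliques, and two classes are joined fully or not at all. For each class $C$ of a trimming, choose a representative vertex and let $\tau(C)$ be its type. Representatives of distinct classes lie in distinct blocks. So by (1),

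$$
\text{distinct classes }C,C'\text{ are joined}\iff\tau(C)\sim\tau(C'). \tag{2}
$$

**Algorithm.** Try all trimmings $G_1',G_2'$ and all inclusion-maximal consistent relations $R$. Join a class $C$ of $G_1'$ to a class $D$ of $G_2'$ whenever $(\tau(C),\tau(D))\in R$. As in [5], give this edge weight $\min(|C|,|D|)$. Return the largest matching weight found.

**Every matching gives a solution.** For each matching edge $CD$, pair off $\min(|C|,|D|)$ vertices of $C$ with vertices of $D$. By (2) and consistency, this is an isomorphism between induced subgraphs. Its size is the weight of the matching.

**Some matching reaches the optimum.** Apply Lemma 3 to an optimal $H$ in both graphs. Each class $X$ of $H$ lies in one class $C_X$ of $G_1'$ and one class $D_X$ of $G_2'$. True twins remain true twins in an induced subgraph, so $X\mapsto C_X$ and $X\mapsto D_X$ are injective.

The pairs $(\tau(C_X),\tau(D_X))$ form a consistent relation. Indeed, for $X\ne Y$, both $\tau(C_X)\sim\tau(C_Y)$ and $\tau(D_X)\sim\tau(D_Y)$ say that $X$ and $Y$ are joined in $H$. For $X=Y$, both are false. Extend this relation to a maximal one. Then the edges $C_XD_X$ form a matching of weight at least $\sum_X|X|=|V(H)|$.

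**Running time.** There are at most $3^d$ pairs of trimmings and $2^{d^2}$ relations, which already gives fixed-parameter tractability.

For the stated bound, let $R$ be maximal, with $(S,T),(S',T),(S',T')\in R$. Every $(U,W)\in R$ satisfies

$$
S\sim U\iff T\sim W\iff S'\sim U\iff T'\sim W,
$$

so $(S,T')\in R$ by maximality. Thus the components of $R$, viewed as a bipartite graph, are complete bipartite. Hence $R$ is determined by a partition of the $d$ types, and there are at most $d^d$ partitions to try. ∎

## 3. MCS and MCIS by max-leaf number

### 3.1 Threads

Graphs of bounded max-leaf number are known to be subdivisions of small graphs [6]. We prove the version we need.

**Lemma 4.** *Let $\ell=\mathrm{ml}(G)$. In polynomial time one can find $B\subseteq V(G)$ with $|B|\le58\ell$ such that $G-B$ has at most $|B|/2$ components. Each component is a path whose vertices have degree two in $G$, and it is attached to two distinct vertices of $B$.*

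*Proof.* A tree with at least two vertices has $2+\sum_v\max(\deg v-2,0)$ leaves. Every forest $F\subseteq G$ extends to spanning trees of the components of $G$. Therefore

$$
\sum_{v\in X}(\deg_F v-2)\le\ell\qquad\text{for all }X\subseteq V(F).
$$

This has two consequences. First, $G$ contains at most $\ell$ vertex-disjoint subgraphs isomorphic to $K_{1,3}$. Second, $|N[X]|\le3|X|+\ell$ for every $X\subseteq V(G)$. For the latter, form $F$ by joining each vertex of $N[X]\setminus X$ to one neighbor in $X$.

Let $X$ consist of the vertices of a maximal family of disjoint $K_{1,3}$ subgraphs, all vertices of degree at most one, and one vertex from each component. Put $Y=N[X]$ and $B=N[Y]$. Then $|X|\le4\ell+\ell+\ell$, so $|Y|\le19\ell$ and $|B|\le58\ell$.

Every vertex outside $Y$ has degree exactly two, since a larger degree would give another disjoint $K_{1,3}$. As $B$ meets every component of $G$, each component of $G-B$ is a path with two edges to $B$.

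A vertex of $Y$ has no neighbor outside $B$. A vertex of $B\setminus Y$ has at most one, because it has degree two and a neighbor in $Y$. So all attachment vertices are distinct, and there are at most $|B|/2$ paths. ∎

Fix such sets $B_1,B_2$ for $G_1,G_2$, and put $\beta=|B_1|+|B_2|\le58k$. Call the components of $G_1-B_1$ and $G_2-B_2$ *threads*. There are at most $\beta/2$ of them. We write $|P|$ for the number of vertices of a thread $P$.

### 3.2 Stretching and shrinking a solution

A *pairing* of graphs $F_1,F_2$ is a set $M\subseteq V(F_1)\times V(F_2)$ in which no vertex occurs twice. Edges $ua\in E(F_1)$ and $vc\in E(F_2)$ form a *common edge* if $(u,v),(a,c)\in M$. The two problems can be restated as follows.

- For MCS, every pairing is a *solution*. Its *value* is the number of common edges.
- For MCIS, a pairing is a *solution* if every edge of either graph with both ends paired is part of a common edge. Its *value* is $|M|$.

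Fix either problem, and let $\mathrm{OPT}$ be its optimum for $G_1,G_2$.

A *sketch* is a triple $(F_1,F_2,M)$. Here $F_i$ arises from $G_i$ by replacing each thread $P$ with a nonempty path $P'$ having the same attachments, and $M$ is a solution for $F_1,F_2$. We also call the paths $P'$ threads.

A sketch has two kinds of *springs*. A *single spring* is an unpaired thread vertex. A *double spring* is a pair in $M$ consisting of two thread vertices.

To *suppress* a spring, delete each of its vertices and join that vertex's two neighbors. A suppressed double spring is also removed from $M$.

**Lemma 5.** *Each of the following operations turns a sketch into a sketch.*

1. *Any spring can be stretched: each thread it meets gains one vertex, and all existing springs are kept. The value rises by one for a double spring and is unchanged for a single spring.*
2. *A single spring adjacent to another single spring can be suppressed. The value is unchanged.*
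3. *A double spring can be suppressed if both its threads have at least two vertices. The value drops by at most one.*

*Proof.* To stretch a single spring, subdivide an edge at it with a new unpaired vertex. Neither this nor operation 2 changes the subgraphs induced by the paired vertices.

Now let $(u,v)$ be a double spring. Since $M$ is a pairing, we can write $N(u)=\{a,b\}$ and $N(v)=\{c,d\}$ so that $(a,d),(b,c)\notin M$. Then $ua$ and $vc$ can form a common edge only with each other, and they do so exactly when $(a,c)\in M$. For MCIS, it follows that either $(a,c)\in M$ or both $a$ and $c$ are unpaired. The same statements hold for $b,d$.

To stretch, subdivide $ub$ by $u'$ and $vd$ by $v'$, and add $(u',v')$ to $M$. The edges $uu',vv'$ form a new common edge. If $ub,vd$ formed a common edge, then $u'b,v'd$ replace it.

Suppression deletes $u,v$ and adds $ab,cd$. It destroys at most two common edges. If it destroys two, then $(a,c),(b,d)\in M$, so $ab,cd$ form a new one.

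This proves the claims for MCS. For MCIS, in both operations every new edge is part of a common edge or has an unpaired end. So $M$ remains a solution, and its size changes by one. ∎

A *plan* for a sketch assigns an integer $x_s\ge0$ to each spring $s$ so that

$$
|P'|+\sum_{s\text{ meets }P'}x_s=|P|\qquad\text{for every thread }P. \tag{3}
$$

Its *score* is

$$
\operatorname{value}(M)+\sum_{s\text{ double}}x_s.
$$

Stretching each spring $s$ exactly $x_s$ times restores $G_1$ and $G_2$ up to isomorphism. By Lemma 5, it gives a solution whose value is the score. So no score exceeds $\mathrm{OPT}$.

**Lemma 6.** *Some sketch with at most $6\beta$ vertices in total has a plan of score $\mathrm{OPT}$.*

*Proof.* An optimal solution for $G_1,G_2$, with the all-zero plan, has score $\mathrm{OPT}$. Among all sketches having a plan $x$ of this score, choose one with the fewest vertices.

*No two single springs $s,t$ are adjacent.* Otherwise, suppress $s$ and increase $x_t$ by $x_s+1$. This preserves (3) and the score, contradicting minimality.

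*There are at most $\beta/2$ double springs.* Regard them as the edges of a bipartite multigraph whose nodes are the threads. It suffices to show that this multigraph is a forest. We use the usual cycle-cancelling argument for transportation problems.

Suppose that $s_1,\dots,s_{2r}$ is a cycle, possibly with $r=1$, numbered so that $x_{s_1}$ is smallest. Subtract $x_{s_1}+1$ from $x_{s_j}$ for odd $j$, and add the same amount for even $j$. This preserves (3) and the score. Now all entries are at least $-1$, and $x_{s_1}=-1$.

Suppress every spring with entry $-1$. This is allowed because each thread on the cycle retains an even-numbered spring. Each suppression shortens two threads by one and removes a term $-1$ from their equations (3). It also lowers the value by at most one and removes a term $-1$ from the score. We obtain a smaller sketch with a plan of no smaller score, a contradiction.

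Finally, count the vertices. At most $\beta$ thread vertices lie in double springs, and at most $\beta$ are paired with vertices of $B_1\cup B_2$. Since single springs are not adjacent, each thread has at most one more unpaired vertex than paired vertices. So there are at most $2\beta+\beta/2\le3\beta$ unpaired thread vertices. Including $B_1\cup B_2$, the total is at most $6\beta$. ∎

### 3.3 Proof of Theorem 1(a)

Enumerate all sketches with at most $6\beta$ vertices and with $|P'|\le|P|$ for every thread. Each is specified by its thread sizes and its pairing, so there are $2^{O(k\log k)}$ of them. By Lemma 6, it suffices to find a best plan for each.

Give each thread $|P|-|P'|$ tokens. Join two tokens if they belong to the two threads of some double spring. This defines a bipartite graph on at most $n$ tokens. Call a token *required* if its thread has no single spring.

A plan spends tokens in joined pairs on double springs, and individually on single springs. Finding a best plan therefore amounts to finding a largest matching that covers all required tokens.

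Give an edge weight $1+nj$ if it has $j$ required ends. A maximum-weight matching first maximizes the number of required tokens covered, and then its number of edges. It thus gives a best plan or shows that no plan exists. Stretching according to the best plan over all sketches yields an optimal solution, in total time $2^{O(k\log k)}n^{O(1)}$. ∎

**Optimality.** Under the Exponential Time Hypothesis, Subgraph Isomorphism on graphs with $n$ vertices in total has no $2^{o(n\log n)}$-time algorithm [3]. It is a special case of MCS, and $k\le n$. So under the same hypothesis, MCS has no $2^{o(k\log k)}n^{O(1)}$-time algorithm.

## 4. MCS by neighborhood diversity

Pad the smaller graph with isolated vertices, treated as one extra class, so that both graphs have the same order. This does not change the optimum. Adding pairs never destroys a common edge, so we need only consider pairings that are bijections.

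Let the twin classes be $U_1,\dots,U_p$ and $W_1,\dots,W_q$, and put $m=pq=O(k^2)$. Following [5], let $x_{ij}$ count the pairs in $U_i\times W_j$. The matrices $x$ that arise are exactly the nonnegative integer solutions of the *margin equations*

$$
\sum_jx_{ij}=|U_i|,\qquad\sum_ix_{ij}=|W_j|.
$$

Call these matrices *feasible*, and view them as vectors in $\mathbb Z^m$.

Set $Q_{ij,i'j'}=1$ if $G_1$ has an edge with ends in $U_i,U_{i'}$ and $G_2$ has an edge with ends in $W_j,W_{j'}$. Equal indices are allowed. Set all other entries to zero. Then $Q$ is symmetric. If $c$ is its diagonal, twice the number of common edges is

$$
f(x)=x^{\mathsf T}Qx-c^{\mathsf T}x.
$$

Put $D=m^{2m}$. Call a linear equation in $m$ variables *small* if its coefficients are integers in $[-m,m]$ and its right-hand side is an integer in $[-D,D]$.

The next lemma uses Lokshtanov's observation [10] that an optimum has bounded slope along short directions that are feasible both ways. We impose all such conditions at once, as is also done in [2].

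**Lemma 7.** *Let $x$ be the lexicographically largest feasible maximizer of $f$. Consider the system consisting of the margin equations and all small equations satisfied by $x$. Then $x$ is its only real solution.*

*Proof.* Otherwise the homogeneous system has a nonzero solution $z$. By Cramer's rule, we can take $z$ integral with $\|z\|_\infty\le m!\,m^m\le D$.

If $x_{ij}\le D$, then fixing this coordinate is a small equation, so $z_{ij}=0$. Hence $x_{ij}>D$ throughout the support of $z$. The row and column sums of $z$ are zero, so both $x+z$ and $x-z$ are feasible.

View $z$ as an integer circulation on $K_{p,q}$ and decompose it into cycles. This writes $z$ as a sum of vectors $y\in\{0,\pm1\}^m$, each with zero row and column sums and with support inside that of $z$. For each such $y$, both $x\pm y$ are feasible. Expanding $f(x\pm y)\le f(x)$ gives

$$
|2y^{\mathsf T}Qx-c^{\mathsf T}y|\le-y^{\mathsf T}Qy\le m^2.
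$$

Thus $|y^{\mathsf T}Qx|\le(m^2+m)/2\le D$. The entries of $y^{\mathsf T}Q$ lie in $[-m,m]$, so $x$ satisfies a small equation with these coefficients. Therefore $y^{\mathsf T}Qz=0$.

Summing over the vectors $y$ gives $z^{\mathsf T}Qz=0$, and hence $f(x+z)+f(x-z)=2f(x)$. So both $x\pm z$ are maximizers. One of them is lexicographically larger than $x$, a contradiction. ∎

By Lemma 7, some optimum is determined by the margin equations together with at most $m$ small equations. There are $m^{O(m)}$ small equations, and so $m^{O(m^2)}$ such systems. Solve each by Gaussian elimination. Among the unique solutions that are feasible, keep one that maximizes $f$.

This takes time $2^{O(k^4\log k)}n^{O(1)}$ and completes the proof of Theorem 1. ∎
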